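\documentclass[pre,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\D}{\mathcal{E}}

\begin{document}
\sloppy

\title{Sharp Thresholds for Reconstructing a Random Potential in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The observation time needed to read an entire random potential from random
walks, without a single error, is shown to have a sharp threshold. For discrete
site energies on a torus with $n$ sites in dimension $d\ge3$, the threshold is an
explicit multiple of $n\ln n$ and is reached by a polynomial algorithm. At low
temperature it comes before all sites have been visited. For $d=2$ it is the
cover time. For the Sinai model with a drift we prove that the number of errors
is asymptotically Poisson, find the required number of walks up to an additive
constant, and obtain the least total time over all restart protocols. The best
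temperatures for $d=1$ and $d\ge3$ follow.
\end{abstract}

\maketitle

{\em Introduction.}
A random walk (RW) in a quenched potential lingers in valleys and hurries over
hills, so its trajectory is a noisy record of the potential. Reading this record
is a goal of single-molecule experiments such as DNA unzipping \cite{Bal}. Cocco
and Monasson \cite{CM} showed that the probability of mistaking a potential for a
given competitor decays as $e^{-R/R_c}$ with the number $R$ of RWs, and expressed
$R_c$ through the survival of an auxiliary walker. They computed $R_c$ for one
force of the one-dimensional random force (RF) model, and optimized the reading
rate averaged over sites. Reading a whole landscape requires more. There are
exponentially many competitors, the most dangerous one is not known in advance,
and the last errors come from rare regions of the disorder.

In this letter we find the time needed for an error-free reconstruction,
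including its leading constant, and prove that no estimator succeeds earlier. We
do so for the RF model and for random site energies in every dimension $d\ge2$,
where \cite{CM} proposed to estimate the survival probability by simulation. The
central step for $d\ge3$ is an electrical inequality which identifies the most
dangerous competitor at all temperatures.

The closest work is that of Baldazzi {\em et al.}~\cite{Bal}, who derived decay
rates for unzipping, and of Andreoletti and Diel \cite{AD}, who proved that the
posterior error on a whole molecule decays exponentially in $R$ at fixed length.
Other one-dimensional results concern the valley occupied by Sinai's walker
\cite{And} or the law of the disorder \cite{law}. For general Markov chains,
learning times have been bounded in terms of mixing and cover times, up to
constant or logarithmic factors \cite{learn}. Capacities govern, again up to
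constants, the recovery of topology from a Brownian path \cite{Gui}. The idea
that a Chernoff exponent for one site can fix a threshold for exact recovery is
familiar from community detection \cite{AS}. There the observations are
conditionally independent, whereas here one trajectory couples all sites.

{\em Models and thresholds.}
The walker starts at the origin and jumps from $x$ to a neighbor $y$ with rate
$w^{V_x-V_y}=\psi_y/\psi_x$. Here $T$ is the temperature, $w=e^{1/2T}$ and
$\psi_x=e^{-V_x/2T}$. Let $t_x$ be the total time spent on $x$ and $u_{xy}$ the
number of jumps from $x$ to $y$. The log-likelihood is a sum over links,
$\ell({\bf V})=\sum\ell_{xy}(V_x-V_y)$, with
\begin{equation}\label{like}
\ell_{xy}(f)=(u_{xy}-u_{yx})\frac f{2T}-t_x\,w^{f}-t_y\,w^{-f}.
\end{equation}
Each term is concave in the force $f$.

In the {\em site model} the lattice is the torus $(\mathbb Z/N\mathbb Z)^d$, with
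$n=N^d$ sites. The $V_x$ are independent, with a common law giving positive
weight to each of the levels $0,-1,\dots,-q$ and to no other value ($q\ge1$). We
put $Z=\sum_x\psi_x^2$. One RW of duration $t$ is observed.

In the {\em RF model} the sites are $x=0,1,\dots$. The forces
$f_x=V_x-V_{x+1}=\pm1$ are independent, and positive with probability
$p=(1+b)/2$, where $0<b<1$. The first $L$ forces are to be found.

``With high probability'' (w.h.p.) means with probability tending to one, over
disorder and RWs, as $n$ or $L\to\infty$ at fixed $T$ and fixed disorder law. We
call $t_c$ the {\em threshold} if, for each $\delta>0$, some estimator is w.h.p.\
entirely right when $t\ge(1+\delta)t_c$, while every estimator w.h.p.\ makes an
error when $t\le(1-\delta)t_c$. We prove the following.

$\bullet$ For the site model with $d\ge3$,
\begin{equation}\label{main}
\begin{split}
t_c&=\rho\;\E\big[e^{-V_x/T}\big]\;n\ln n,\\
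\rho&=G(0)-\frac1{2d}+\frac1{2d\,k},\qquad k=(e^{1/4T}-1)^2 .
\end{split}
\end{equation}
Here $G$ is the Green function of the RW on $\mathbb Z^d$ with unit rate to each
neighbor, so that $G(0)\simeq0.2527$ for $d=3$.

$\bullet$ For the site model with $d=2$, $t_c$ is the mean time needed to visit
all sites in the potential ${\bf V}$. It is of order $n\ln^2n$.

$\bullet$ For the RF model and $R$ RWs of unlimited duration, let $\epsilon_R$ be
the Bayes error on one force. The best probability of finding all $L$ forces is
$e^{-L\epsilon_R}+o(1)$, uniformly in $R$. It reaches any fixed level in $(0,1)$
at
\begin{equation}\label{RL}
R=R_c^H\big[\ln L-(\beta+\tfrac12)\ln\ln L\big]+O(1),
\end{equation}
where $\beta=T\ln(1/p)$ and $R_c^H$ is given in (\ref{RH}). Suppose instead that
the observer has a total time $t$ and may restart the walker at the origin at any
moment, depending on the data. If the velocity $v$ of the walker is positive, the
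threshold over all such protocols is
\begin{equation}\label{tRF}
t_c=\frac{R_c^H}{v}\,L\ln L .
\end{equation}

In the site model the threshold is attained by maximizing $\ell$ over the
{\em allowed} potentials, those with values in $\{0,\dots,-q\}$. As (\ref{like})
is concave, this is a minimum-cut problem, solvable in polynomial time
\cite{cut}. Below, $c$ and $C$ are positive constants that do not depend on $n$,
$L$ or $R$, and may change from line to line.

{\em Competing potentials.}
Suppose that an allowed ${\bf W}\ne{\bf V}$ has
$\ell({\bf W})\ge\ell({\bf V})$. Write ${\bf W}-{\bf V}$ as the sum, over
$j\ge1$, of the steps $+1_S$ with $S=\{W-V\ge j\}$ and $-1_S$ with
$S=\{W-V\le-j\}$. Each ${\bf V}\pm1_S$ lies between ${\bf V}$ and ${\bf W}$, and
is therefore allowed. On a given link all steps change the force in the same
direction. By concavity, $\ell({\bf W})-\ell({\bf V})$ is at most the sum of
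their separate gains. The gain of a step is the sum of the gains of its connected
components. Maximum likelihood can thus fail only if
\begin{equation}\label{step}
\ell({\bf V}\pm1_S)\ge\ell({\bf V})
\end{equation}
for some nonempty connected $S$ with ${\bf V}\pm1_S$ allowed. This is the usual
optimality criterion of discrete convex analysis \cite{Mur}.

For a competitor ${\bf V}'$ let $Y=\ell({\bf V}')-\ell({\bf V})$ and
$0\le\mu\le1$. By (\ref{like}), $\E\,e^{\mu Y}$ is the survival probability of
the auxiliary walker of \cite{CM}. This walker jumps with the rates
$r^{1-\mu}r'^\mu$ and dies with rate
$\sum_y[(1-\mu)r+\mu r'-r^{1-\mu}r'^\mu]\ge0$, where $r,r'$ are the rates
$x\to y$ in the two potentials. Conjugation by $\psi_\mu=\psi^{1-\mu}\psi'^\mu$
turns its generator into $-H_\mu$, with
\begin{equation}\label{H}
\begin{split}
H_\mu&=(1-\mu)H_{\bf V}+\mu H_{{\bf V}'},\\
\langle\phi,H_{\bf V}\phi\rangle&=\sum_{\rm links}\psi_x\psi_y
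\Big(\frac{\phi_x}{\psi_x}-\frac{\phi_y}{\psi_y}\Big)^2 .
\end{split}
\end{equation}

Let $d\ge3$ until further notice. For a function $g$ on the torus let $\bar g$ be
its spatial average, $\|g\|^2=\overline{g^2}$, and
$\D(g)=\sum_{\rm links}(\nabla g)^2$. Since $1\le\psi\le w^q$, the Poincar\'e and
Nash inequalities of the torus give, uniformly in ${\bf V}$ \cite{SC},
\begin{align}
\|g-\bar g\|^2&\le CN^{2-d}\,\D(g),\label{poin}\\
\Pb_x(X_s=y)&\le C\big[(1+s)^{-d/2}+1/n\big].\label{heat}
\end{align}
Also, after a time $s_0=N^2\ln^2n$ the law of the walker equals $\psi^2/Z$ up to
a factor $1+O(n^{-10})$. Ignoring deaths before $s_0$, we obtain
\begin{equation}\label{surv}
\Pb(\mbox{survival up to }t)\le2\,e^{-\lambda(t-s_0)},
\end{equation}
where $\lambda$ is the lowest eigenvalue of $H_\mu$. The same bound holds for any
other death rates, with the corresponding eigenvalue.

The zero-mean Green function $G_N$ of the torus converges pointwise to $G$, and
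$|G_N(x)|\le C(1+|x|)^{2-d}$. For a probability measure $\nu$ and $h=G_N*\nu$,
summation by parts gives
\begin{equation}\label{flow}
\langle\nu,g\rangle-\bar g=\sum_{\rm links}\nabla h\,\nabla g,\qquad
\D(h)=\langle\nu,G_N*\nu\rangle .
\end{equation}

{\em The most dangerous competitor.}
Take two allowed potentials with $\psi'=w\psi$ on a connected set $S$ of bounded
size, and $\psi'=\psi$ elsewhere. We claim that, whatever the shape of $S$ and
the surrounding potential,
\begin{equation}\label{gap}
\lambda\ge\frac{1-o(1)}{\rho\,Z}\qquad\mbox{for}\quad
\mu=\frac{\sqrt w}{1+\sqrt w}.
\end{equation}

Put $\phi=\sqrt{\psi\psi'}\,g$ and $Q=\langle\phi,H_\mu\phi\rangle$. Let
$\partial S$ be the set of links $(x,y)$ with $x\in S$, $y\notin S$. Such a link
contributes to $Q$ the factor $\psi_x\psi_y\ge1$ times
\begin{multline*}
(1-\mu)(\sqrt w\,g_x-g_y)^2+\mu(g_x-\sqrt w\,g_y)^2\\
=\sqrt w\,(g_x-g_y)^2+k\,g_y^2 .
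\end{multline*}
Any other link contributes at least $(\nabla g)^2$. Hence
$Q\ge\D(g)+k\sum_{\partial S}g_y^2$.

Let $g^\circ$ be $g$ set to zero on $S$. Apply (\ref{flow}) to $g^\circ$, with
$\nu$ supported on $S$. The Cauchy--Schwarz inequality gives
\[
\big(\overline{g^\circ}\big)^2\le Q\,\rho_S,\qquad
\rho_S=\sum_{\rm out}(\nabla h)^2+\frac1k\sum_{\partial S}(\nabla h)^2,
\]
where the first sum runs over links with no end in $S$. We now choose $\nu$ so
that $\rho_S\le\rho+o(1)$.

$\bullet$ If $k\ge1$, put $\nu$ on one site $x\in S$. All links have weight at
most $1$ in $\rho_S$. The $2d$ links at $x$ have weight at most $1/k$, and on
them $|\nabla h|\to1/2d$. Thus $\rho_S\le G(0)-(1-1/k)/2d+o(1)$.

$\bullet$ If $k<1$, view $S$ as a subset of $\mathbb Z^d$ and let $\nu$ be its
normalized equilibrium measure \cite{LL}. Let $e_S(y)$ be the probability that
the free RW from $y$ never hits $S$, and
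${\rm cap}\,S=\sum_{\partial S}e_S(y)$. Then $G*\nu=(1-e_S)/{\rm cap}\,S$.
Capacity increases with the set, so $\D(h)\to1/{\rm cap}\,S\le G(0)$. On a link
$(x,y)\in\partial S$,
\[
|\nabla h|\to\frac{e_S(y)}{{\rm cap}\,S}\le
\frac{e_{\{x\}}(y)}{{\rm cap}\,\{x\}}=\frac1{2d}.
\]
These limits sum to one, so their squares sum to at most $1/2d$. Thus
$\rho_S\le G(0)+(1/k-1)/2d+o(1)$.

Both bounds equal $\rho+o(1)$. Now
$|\bar g-\overline{g^\circ}|\le(|S|/n)^{1/2}\|g\|$, and
$\|g-\bar g\|^2=o(1)\,Q$ by (\ref{poin}). It follows that
$\bar g^2\le(\rho+o(1))Q$, and then that
$\langle\phi,\phi\rangle\le Z(\rho+o(1))Q$. This proves (\ref{gap}).

{\em Success above the threshold.}
Let $t\ge(1+\delta)t_c$. W.h.p.\ $Z=(1+o(1))\,n\,\E e^{-V_x/T}$. The probability
of (\ref{step}) is at most the survival probability above, whichever of the two
potentials is the true one, since exchanging them amounts to $\mu\to1-\mu$. By
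(\ref{surv}) and (\ref{gap}) it is at most $n^{-1-\delta+o(1)}$. There are $O(n)$
connected sets below any fixed size, so w.h.p.\ none of them satisfies
(\ref{step}).

Large sets are too numerous for this bound, and we treat them geometrically. Let
$Y_{e,\pm}$ be the change in (\ref{like}) when the true force on link $e$ is
shifted by $\pm1$. Its exponential is a likelihood ratio, of mean one. So w.h.p.\
all $Y_{e,\pm}\le2\ln n$.

Let $Y$ be a sum of such terms over $K$ distinct links, $D$ the set of their
ends, and $t_D$ the time spent in $D$. Let ${\cal L}$ be the likelihood ratio for
the halved shifts. By (\ref{like}), $\ln{\cal L}-Y/2$ is the sum of
$\frac12t_x\,r\,(w^{\pm1/2}-1)^2$ over both orientations of these links. Therefore
\begin{equation}\label{half}
e^{Y/2}\le{\cal L}\,e^{-c\,t_D},\qquad\E\,{\cal L}=1,
\end{equation}
and $\E\,e^{Y/4}\le(\E\,e^{-ct_D})^{1/2}$ by Cauchy--Schwarz.

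The last average is the survival probability with death rate $c$ on $D$. With
$\phi=\psi g$, its quadratic form obeys $Q\ge\D(g)+c\sum_Dg_x^2$. Take $\nu$
uniform on $D$ in (\ref{flow}). Then $\D(h)\le CK^{2/d-1}$ and
$\langle\nu,g\rangle^2\le CQ/K$, so that $\bar g^2\le CK^{2/d-1}Q$. By
(\ref{poin}), $\lambda\ge cK^{1-2/d}/n$ for large $n$, with $c$ independent of
$K$. By (\ref{surv}) we can fix $K$ so large that $\E\,e^{Y/4}\le n^{-3}$.

Call a link {\em weak} if $Y_{e,\pm}\ge-(4/K)\ln n$ for one of the signs. Any $K$
given links are all weak with probability at most $2^Kn^{-2}$. Hence w.h.p.\
every ball of radius $\ln^2n$ contains fewer than $K$ weak links.

W.h.p.\ every axis-parallel segment of $C\ln n$ sites contains both levels $0$
and $-q$. If ${\bf V}\pm1_S$ is allowed then $S$ avoids one of these levels, so
$|S|\le C|\partial S|\ln n$. By touring a spanning tree we can cover $S$ and its
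boundary with $1+C|S|/\ln^2n$ of the above balls. The number of weak links in
$\partial S$ is then at most $K+o(|\partial S|)$. Each of them gains at most
$2\ln n$, and every other boundary link loses at least $(4/K)\ln n$. So
(\ref{step}) forces $|\partial S|\le K'$, a constant.

Finally, every axis-parallel line that meets $S$ contains a boundary link, and a
site is determined by its lines in two directions. Hence $|S|\le K'^2$, a case
already excluded. Maximum likelihood is w.h.p.\ exact.

{\em Failure below the threshold.}
As extra data cannot hurt the best estimator, we may take $t=(1-\delta)t_c$. Fix a
large radius $m$ and a grid of $cn$ disjoint balls of that radius. Call the center
$x$ of a ball a {\em test site} if $V_x\in\{0,-1\}$ and $V=0$ on the rest of the
ball. W.h.p.\ there are at least $c_mn$ test sites. Let $Y_x$ be the change in
$\ell$ when $V_x$ is switched to its other value. We show that many $|Y_x|$ stay
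small.

Consider first one {\em block}, that is, a RW of duration $\tau=n^{5/6}$ started
in equilibrium. Put $F(\mu)=\E\,e^{\mu Y_x}$. Let $g$ equal a constant $g_1$ on
the neighbors of $x$, equal $1$ at distances $\ge m$, and be harmonic in between.
Set $\phi_x=\sqrt w\,g_1$ and $\phi=\psi g$ elsewhere. For both values of $V_x$,
and hence for all $\mu$, (\ref{H}) gives
\[
\langle\phi,H\phi\rangle=2dk\,g_1^2+(1-g_1)^2/\Omega_m .
\]
Here $\Omega_m$ is the resistance between the neighbors of $x$ and the sphere of
radius $m$, and it tends to $G(0)-1/2d$. The minimum over $g_1$ is
$\kappa_m=(\Omega_m+1/2dk)^{-1}$, which tends to $1/\rho$.

The operator $1-e^{-\tau H_\mu}$ is nonnegative and bounded both by $1$ and by
$\tau H_\mu$. Since $\psi_\mu-\phi$ is bounded and supported in the ball, the
triangle inequality gives
\[
\langle\psi_\mu,(1-e^{-\tau H_\mu})\psi_\mu\rangle^{1/2}\le
\sqrt{\tau\kappa_m}+O(1).
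\]
The square of the left side is $Z(1-F(\mu))+O(1)$. So, uniformly in $\mu$,
\begin{equation}\label{F}
F(\mu)\ge1-(\kappa_m+o(1))\,\tau/Z .
\end{equation}
Thus (\ref{gap}) is saturated by a single site in a flat region of highest energy.

The jump terms of $\ell$ telescope along the path. So $Y_x$ vanishes unless the
block {\em meets} $x$, meaning that it visits $x$ or a neighbor. In that case
$|Y_x|\le C(1+t')$, where $t'$ is the time spent on these sites. By (\ref{heat}),
$\E\,Y_x^2\le C\tau/n$ for both values of $V_x$. As
$e^{\mu Y}\le1+e^Y$, we get $F''(\mu)\le C\tau/n$.

Now take $B=\lceil An/\tau\rceil$ independent blocks, with $A$ a large constant.
Since $F(0)=F(1)=1$, there is a $\mu\in(0,1)$ with $F'(\mu)=0$. Following
\cite{SGB}, tilt the law of the blocks by $e^{\mu Y_x}$. The total $Y_x$ then has
mean zero and variance at most $CA$, so $|Y_x|\le C\sqrt A$ with probability at
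least $1/2$. Undoing the tilt and using (\ref{F}), we find for large $n$
\begin{equation}\label{theta}
\Pb\big(|Y_x|\le C\sqrt A\big)\ge\theta\equiv
\tfrac14\,e^{-\kappa_mAn/Z-C\sqrt A},
\end{equation}
with $C$ independent of $A$.

Let $U$ be a set of at least $n^{\delta/2}$ test sites, and ${\cal N}$ the number
of them met by one block. In equilibrium $\E\,{\cal N}\le C|U|\tau/n$. Jump rates
are bounded, so each site met holds the walker nearby for a time of order one.
From any starting point, (\ref{heat}) then bounds the mean of ${\cal N}$ by
\begin{multline}\label{met}
C\int_0^{\tau+1}\min\big\{1,|U|(s^{-d/2}+1/n)\big\}\,ds\\
\le C\big(|U|^{2/d}+|U|\tau/n\big)\le|U|\,n^{-c}.
\end{multline}
The Markov property gives $\E\,{\cal N}^2\le2|U|n^{-c}\,\E\,{\cal N}$. Count the
sites of $U$ for which the event in (\ref{theta}) occurs. Resampling one block
affects only the sites met by its old or new version. By the Efron--Stein
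inequality \cite{ES}, the count has variance at most
$2B\,\E\,{\cal N}^2\le CA|U|^2n^{-c}$.

Cut the actual RW into {\em stages}. A stage consists of $B$ intervals of length
$\tau$, each preceded by a gap of length $s_0$. Given the past, these intervals
are independent blocks up to an error $O(n^{-9})$ in total variation. The first
gap meets on average at most $|U|n^{-c}$ sites of $U$, by (\ref{met}). The other
gaps together meet at most $CB|U|s_0/n\le|U|n^{-c}$. So with conditional
probability $1-O(n^{-c})$, at least $\theta|U|/2$ sites of $U$ have their $Y_x$
changed by at most $C\sqrt A$ during the stage.

Start from all test sites, keep only those just described, and repeat for
$J=\lceil t/An\rceil$ stages. These last longer than $t$. W.h.p.\ the number of
sites left is at least
\[
c_mn\,(\theta/2)^J=n^{1-(1-\delta)\rho\kappa_m-O(A^{-1/2})-o(1)} ,
\]
and each has $|Y_x|\le CJ\sqrt A$. Choose $m$ and then $A$ so that the exponent
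exceeds $\delta/2$, which justifies the iteration, and so that
$CJ\sqrt A\le(\delta/4)\ln n$.

Give the estimator all $J$ stages, the list of test sites, and the potential on
all other sites. No two test sites are neighbors, so their energies are
independent under the posterior law. For $n^{\delta/2}$ of them, both values have
posterior probability at least $c\,n^{-\delta/4}$. Any guess is then right with
probability at most $\exp(-c\,n^{\delta/4})$. This completes the proof of
(\ref{main}).

{\em Two dimensions.}
This case follows from the Gaussian theory of cover times \cite{DLP,Zhai}. Fix
${\bf V}$. Let $\eta$ be the Gaussian free field with conductances $\psi_x\psi_y$
and $\eta_0=0$, and put $M=\E\max\eta$. Stop the RW when $t_0/\psi_0^2$ reaches
$u$, and let $l_x=t_x/\psi_x^2$. We use two known facts.

$\bullet$ With $\eta$ independent of $l$, the fields $l+\eta^2/2$ and
$(\eta+\sqrt{2u})^2/2$ have the same law \cite{EKMRS}.

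$\bullet$ The field $\sqrt{2l}$ is stochastically dominated by
$\max(\eta+\sqrt{2u},0)$ \cite{Zhai}.

Effective resistances are within constant factors of those of the uniform torus.
So ${\rm Var}\,\eta_x\le C\ln n$, and $M$ is of order $\ln n$ by the
Sudakov--Fernique comparison. Gaussian concentration gives
$\min\eta=-(1+o(1))M$ w.h.p. For $u$ of order $M^2$ the stopping time is w.h.p.\
$(1+o(1))Zu$, because $\E\,l_x=u$ and
${\rm Var}\,l_x=2u\,{\rm Var}\,\eta_x$. The mean cover time is
$(1+o(1))ZM^2/2$ \cite{Zhai}.

Take $2u=(1+\delta/2)M^2$. By the first fact, $\min(l+\eta^2/2)\ge c\ln^2n$
w.h.p. At the site where $l$ is smallest, the independent variable $\eta^2$ is
only of order $\ln n$. Hence w.h.p.\ all $t_x\ge c\ln^2n$. Applied to single
links, (\ref{half}) shows that w.h.p.\ all $Y_{e,\pm}<0$ at any given time
$t\ge(1+\delta)t_c$. This excludes (\ref{step}).

Take $2u=(1-\delta/2)M^2$. W.h.p.\ all $|\nabla\eta|\le C\sqrt{\ln n}$, so
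$\eta+\sqrt{2u}$ is negative on a ball of radius $c\sqrt{\ln n}$. By the second
fact, some ball of this radius is w.h.p.\ unvisited. The likelihood does not
depend on the energies in its interior. They keep their prior law, and every
estimator w.h.p.\ fails.

{\em Average error in the RF model.}
Put $a_x=w^{f_x}$, $\Delta=w-1/w$ and $\gamma=1-e^{-1/T}$. The $R$ walkers escape
to $+\infty$, so the net flow through each link is $R$. The log-likelihood ratio
of $f_x=+1$ against $f_x=-1$ is
\[
Y_x=R/T+\Delta\,(t_{x+1}-t_x).
\]
The posterior is a product over links. The sign of $Y_x+\ln[p/(1-p)]$ is
therefore the best guess, both for one force and for all of them.

We use a Ray--Knight description of the times $t_x$, as in \cite{KKS}. Condition
on the paths watched only on the sites $>x$. The number of jumps from $x+1$ to
$x$ is then Poisson with mean $t_{x+1}/a_x$. Each such jump, and each of the $R$
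starts, adds to $t_x$ an independent exponential time of rate $a_x$. Thus
\begin{equation}\label{kernel}
\E[e^{-st_x}|t_{x+1},\dots]=\Big(\frac{a_x}{a_x+s}\Big)^R
e^{-s\,t_{x+1}/a_x(a_x+s)} .
\end{equation}
Given the forces, $t_x$ is a sum of $R$ exponential times with mean \cite{CM}
\[
t_x^*=\sum_{y\ge x}a_y^{-1}\prod_{x\le z<y}a_z^{-2}.
\]
The same kernel and marginals are obtained from
\begin{equation}\label{gauss}
t_x=|{\bf z}_x|^2,\qquad
{\bf z}_x={\bf z}_{x+1}/a_x+\boldsymbol\xi_x/\sqrt{a_x},
\end{equation}
where the $\boldsymbol\xi_x$ are independent standard Gaussian vectors of
$\mathbb C^R$, and the recursion is solved as a series in the
$\boldsymbol\xi_y$, $y\ge x$. So (\ref{gauss}) gives the joint law of the $t_x$.

For $f_x=+1$ and $w_\mu=(1-\mu)w+\mu/w$, (\ref{kernel}) yields
\begin{equation}\label{cond}
\E[e^{-\mu Y_x}|t_{x+1},\dots]=\Big(\frac{w^{1-2\mu}}{w_\mu}\Big)^R
e^{-\mu(1-\mu)\Delta^2t_{x+1}/w_\mu}.
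\end{equation}
Let $\zeta_x=\Delta\,t_x^*-1\ge0$ and $\zeta=\zeta_{x+1}$. The average of
(\ref{cond}) over $t_{x+1}$ is $\Pi(\mu)^R$, where
\[
\Pi(\mu)=\frac{e^{-\mu/T}}{1-\gamma\mu^2+\gamma\mu(1-\mu)\zeta}
\]
is the survival probability found in \cite{CM}. The exponent
$I(\zeta)=-\min_\mu\ln\Pi$ is smooth and has a positive derivative. At $\zeta=0$
the minimizer is $\mu_H=\sqrt{T^2+1/\gamma}-T$, and
\begin{equation}\label{RH}
\begin{split}
1/R_c^H\equiv I(0)&=\mu_H/T+\ln(2\gamma T\mu_H),\\
I'(0)&=(1-\mu_H)/2T .
\end{split}
\end{equation}

We obtain the prefactor by the method of \cite{BR}. Tilt the law of $Y_x$ by
$e^{-\mu Y_x}$ at the minimizing $\mu$, and write
$\tilde Y=Y_x+\ln[p/(1-p)]$. The Bayes error at given $\zeta$ is exactly
\[
p^{1-\mu}(1-p)^\mu\,e^{-RI(\zeta)}\;
\E_{\rm tilt}\min\big(e^{\mu\tilde Y},e^{-(1-\mu)\tilde Y}\big).
\]
Under the tilt, $Y_x$ is a sum of $R$ independent centered terms of variance
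$\sigma^2=(\ln\Pi)''$. Factorizing the denominator of $\Pi$ shows that each term
is a constant plus a difference of two independent exponentials. The local
central limit theorem for densities therefore holds uniformly for
$0\le\zeta\le1$. The error is
$(1+o(1))\,\Gamma(\zeta)R^{-1/2}e^{-RI(\zeta)}$, with
\[
\Gamma=\frac{p^{1-\mu}(1-p)^\mu}{\mu(1-\mu)\sqrt{2\pi\sigma^2}} .
\]
At $\zeta=0$ one has $\sigma^2=T^{-2}+(T\mu_H)^{-1}$.

Values $\zeta>R^{-2/3}$ contribute at most $\exp[-RI(0)-cR^{1/3}]$ to the
disorder average. For smaller values, $RI(\zeta)=RI(0)+RI'(0)\zeta+o(1)$. It
remains to find $\E\,e^{-RI'(0)\zeta}$. The series for $t^*_x$ gives
\[
\zeta_x=\begin{cases}e^{-1/T}\zeta_{x+1}&(f_x=+1),\\
e^{1/T}\zeta_{x+1}+2(e^{1/T}-1)&(f_x=-1).\end{cases}
\]
Hence $\zeta=e^{-j/T}\zeta_-$. Here $j$, the number of positive forces before the
first negative one, has law $(1-p)p^j$. The independent variable
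$\zeta_-\ge2(e^{1/T}-1)$ has the law of $\zeta_x$ given $f_x=-1$. Extending the
sum over $j$ to negative integers adds only $O(e^{-cR})$. We conclude that
\begin{equation}\label{eps}
\epsilon_R=(1+o(1))\;\Psi(T\ln R)\;R^{-\beta-1/2}\;e^{-R/R_c^H},
\end{equation}
where
\[
\Psi(s)=\Gamma(0)(1-p)\sum_{j\in\mathbb Z}p^{\,j-s}\,
\E\,e^{-I'(0)\,\zeta_-\,e^{(s-j)/T}}
\]
is positive, continuous and of period one. The exponent $\beta$ appears, with the
opposite sign convention, in the edge singularity described in \cite{CM}.
Log-periodic amplitudes are familiar for discrete disorder \cite{DH}.

{\em Distribution of the number of errors.}
Let $L\epsilon_R$ stay between two positive constants, so that $R$ is of order
$\ln L$. Errors do not cluster. Indeed, by (\ref{cond}) with $\mu=1/2$, the
probability of an error on link $x$, given all $f_y$ and $t_y$ with $y>x$, is at
most $\cosh(1/2T)^{-R}$. Two given links are thus both wrong with probability at
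most $\epsilon_R\,e^{-cR}$.

Distant errors are almost independent. For link $x$, approximate $Y_x$ by starting
the recursion (\ref{gauss}) from ${\bf z}_{x+R^2}=0$. Since $b>0$, there is an
$s\in(0,1]$ with $\E\,a_x^{-s}<1$. Then $\E|{\bf z}_x|^s\le C\sqrt R$, and the
changes in ${\bf z}_x$ and ${\bf z}_{x+1}$ have $s$-th moments at most
$C\sqrt R\,e^{-cR^2}$. So $Y_x$ changes by less than $e^{-cR^2}$, except with
probability $e^{-cR^2}$. The conditional law (\ref{kernel}) is a mixture of gamma
laws and has density at most $w$. Hence the approximation changes the guess on
link $x$ with probability $O(e^{-cR^2})$, which is smaller than any power of $L$.

The approximate error events have dependence range $R^2$. The Chen--Stein theorem
\cite{AGG} bounds the total variation distance between their number and a Poisson
variable of the same mean. The bound is a constant times the sum, over pairs
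within range, of the products of the probabilities and, for distinct links, of
the joint probabilities. Here it is
\[
O\big(LR^2\epsilon_R(\epsilon_R+e^{-cR})\big)+o(1)\to0 .
\]
The number of errors is therefore asymptotically Poisson with mean $L\epsilon_R$,
and the success probability is $e^{-L\epsilon_R}+o(1)$. The last formula extends
to all $R$, because the best success probability increases with $R$ and
$\epsilon_{R+1}/\epsilon_R\to e^{-1/R_c^H}$. With (\ref{eps}) this proves
(\ref{RL}).

{\em Optimal protocol for the RF model.}
Let $\tau_y$ be the first passage time at $y$. Between $\tau_x$ and $\tau_{x+1}$
the mean time spent on $x-j$ is $a_x^{-1}\prod_{z=x-j}^{x-1}a_z^{-2}$. Hence
$\E\,\tau_y\le y/v$, where
\[
v=\frac{1-\E\,a_x^{-2}}{\E\,a_x^{-1}}
\]
is the velocity, assumed positive.

In each crossing, count only the time spent on the sites with $j\le m$, and cap
the result at $m$. For $x\ge m$ this gives a bounded, stationary, $m$-dependent
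sequence, whose mean tends to $1/v$ as $m\to\infty$. Hoeffding's inequality then
yields
\begin{equation}\label{fast}
\Pb\big(\tau_y-\tau_1<(1-\delta)y/v\big)\le Ce^{-cy}.
\end{equation}
With the bound on the mean, this implies $\E|\tau_y/y-1/v|\to0$.

To attain (\ref{tRF}), run $\lceil R_c^H\ln L\rceil$ RWs and stop each when it
reaches $L+\lceil\ln^2L\rceil$. The total time is w.h.p.\ $(1+o(1))t_c$. By the
gambler's ruin formula, each would have returned to $L$ with probability
$O(e^{-c\ln^2L})$. So w.h.p.\ the times $t_0,\dots,t_L$ are those of unlimited
RWs, and $L\epsilon_R\to0$.

Conversely, take any protocol with $t\le(1-\delta)^3t_c$, and put
$y=\lceil(1-\delta)L\rceil$. Rates are bounded, so w.h.p.\ only $O(L\ln L)$ RWs
leave the origin. By (\ref{fast}), w.h.p.\ none of them reaches $y$ in less than
$(1-\delta)y/v$. At most $R_0=\lfloor(1-\delta)R_c^H\ln L\rfloor$ RWs therefore
reach $y$.

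Continue these RWs forever and watch them only on the sites $\ge y$. They become
independent RWs of an RF model with origin $y$. Until an $(R_0+1)$-th RW arrives
at $y$, the whole experiment can be generated from $R_0$ such RWs, the forces to
the left of $y$, and independent randomness. Its success probability is thus at
most $e^{-(L-y)\epsilon_{R_0}}+o(1)$, which tends to zero by (\ref{eps}). This
proves (\ref{tRF}).

{\em Best temperature for an error-free reading.}
In the RF model one must maximize $v/R_c^H$. For small $b$ the velocity is
positive only when $1/T\lesssim2b$. In that range $v\simeq b/T-1/2T^2$ and
$R_c^H\simeq4T$. Taking $L\to\infty$ and then $b\to0$, the optimum is
\[
T\sim\frac3{4b},\qquad t_c\sim\frac{27}{4b^3}\,L\ln L .
\]
The site-averaged rate optimized in \cite{CM} is of order $b^2$. Removing all
errors costs a further factor $1/b$ besides the logarithm, because the last
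errors sit just before long runs of positive forces.

For $d\ge3$, (\ref{main}) is a sum of exponentials of $1/T$ with positive
coefficients. It is strictly convex in $1/T$ and diverges at both ends, so the
best temperature is unique. For two equally likely levels in $d=3$, the formula
gives $T\simeq0.45$ and $t_c\simeq2.0\,n\ln n$.

For $T<1/(4\ln2)$ we have $k>1$ and $\rho<G(0)$. Repeat the argument by stages
for the test sites with $V_x=0$, with the event in (\ref{theta}) replaced by
``$x$ is not visited''. The walker now dies on reaching $x$ and the trial
function has $\phi_x=0$, so $\kappa_m\to1/G(0)$. A positive power of $n$ sites is
therefore w.h.p.\ unvisited at any fixed fraction, less than one, of the time
$t_c\,G(0)/\rho$. At these temperatures the potential is known exactly while many
sites have never been seen.

{\em Conclusion.}
The survival probability introduced in \cite{CM} compares two potentials. We have
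turned it into a threshold for the entire landscape, by identifying the most
dangerous competitor, excluding large collective errors, and showing that local
ambiguities persist until the threshold is reached. The proofs use equally spaced
energy levels and a constant temperature. Unequal spacings, restart protocols for
$d\ge2$, and a closed form for the planar constant are not treated here.

\end{document}
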